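\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Lcot}{\mathbb L}
\newcommand{\Vv}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ho}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Baut}{Baut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
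\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ad}{ad}

\title{Self-equivalences of rationally hyperbolic toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-equivalences of a rationally elliptic finite complex that are homotopic to the identity form a rationally homotopy nilpotent monoid.
We show that the converse is false, even for smooth projective varieties.
Every smooth projective toric variety of dimension at least three has a toric blow-up $X$ which is rationally hyperbolic and whose Samelson Lie algebra $\pi_*(\aut_1X)\otimes\Q$ is nilpotent, although it grows exponentially.
The proof rests on a study of the cotangent complex of face rings.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

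A simply connected finite complex $X$ is either rationally elliptic, meaning that $\pi_*(X)\otimes\Q$ is finite dimensional, or rationally hyperbolic, in which case its rational homotopy grows exponentially.
In the second case the Lie algebra $\pi_*(\Omega X)\otimes\Q$ is never solvable \cite{FHJLT}, and the Avramov--F\'elix conjecture predicts that it contains a free Lie algebra on two generators (see \cite[\S39]{FHT}).

There is another Lie algebra attached to $X$. Let $\aut_1X$ be the monoid of self-maps homotopic to the identity, and let
\[
\g_X=\pi_*(\aut_1X)\otimes\Q
\]
with the Samelson bracket. It is the homotopy Lie algebra of the space $\Baut_1X$, which classifies fibrations with fibre $X$ over simply connected bases.
Dennis Sullivan described it in \cite{Sul} by means of derivations, and Jean-Baptiste Gatsinzi related it in \cite{Gat} to the adjoint cohomology of $\pi_*(\Omega X)\otimes\Q$.
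Paolo Salvatore proved in \cite{Sal} that $\g_X$ is nilpotent exactly when $\aut_1X$ is rationally homotopy nilpotent, that is, when some iterated commutator map is rationally null.
This holds when $X$ is elliptic, since $\g_X$ is then finite dimensional, and it fails for a wedge of two odd spheres. We refer to \cite{Smi} for a survey.
These results leave two questions open. Does the nilpotence of $\g_X$ characterise elliptic complexes? Does the analogue of the Avramov--F\'elix conjecture hold for $\g_X$?

In this article we answer both questions in the negative.

\begin{thmintro}\label{main}
Let $Y$ be a smooth projective complex toric variety of dimension $n\geq3$ and let $X$ be the toric variety of the barycentric subdivision of its fan.
Then $X$ is smooth, projective and rationally hyperbolic, and the following hold.
\begin{itemize}
\item The Lie algebra $\g_X$ is nilpotent (Theorem~\ref{nilpotence}). In particular $\aut_1X$ is rationally homotopy nilpotent, and $\g_X$ contains no free Lie algebra on two generators.
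\item We have $\limsup_k(\dim\pi_k(\aut_1X)\otimes\Q)^{1/k}>1$, and $\Baut_1X$ has infinite rational Lusternik--Schnirelmann category (Proposition~\ref{growth}).
\item If $n=3$, the $2$-connected cover of $\Baut_1X$ is rationally a product of Eilenberg--MacLane spaces. For $k\geq2$ the rank of $\pi_k(\aut_1X)$ is $(-1)^k$ times the coefficient of $t^{k+4}$ in
\[
h(t)\sum_{m\geq1}\frac{\mu(m)}m\log h(t^m),
\]
where $h(t)=\sum_jb_{2j}(X)t^j$ and $\mu$ is the M\"obius function (Proposition~\ref{threefold}).
\end{itemize}
\end{thmintro}

The case $Y=\mathbb P^n$ gives the permutohedral varieties. The first of them is the blow-up of $\mathbb P^3$ in the four coordinate points and then in the six coordinate lines.
We know of no earlier hyperbolic finite complex for which $\g_X$ was shown to be nilpotent, or even solvable.
Let us stress that the theorem says nothing against the Avramov--F\'elix conjecture itself, which concerns $\Omega X$.

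The first part is commutative algebra. We show that the cotangent homology of the face ring of a flag complex lies close to the diagonal, because it comes from configurations of points on a circle. We then transfer this bound to Artinian reductions.
In the second part we apply Poincar\'e duality. It turns the bound into a grading of $\g_X$ which takes finitely many values and is positive outside a finite dimensional subspace. We then check the hypotheses for barycentric subdivisions and compute the ranks.

\paragraph{Conventions.}
All algebras and all homology groups are over $\Q$.
For a commutative algebra $C$ we write $\Lcot_C$ for its cotangent complex over $\Q$ (see \cite{Qui}), and we set
\[
T_i(C)=\Ho_i(\Lcot_C),\qquad T^i(C)=\operatorname{Ext}^i_C(\Lcot_C,C).
\]
The internal degree of a graded algebra or module is called its \emph{weight}. Variables have weight $1$.

Let $K$ be a finite simplicial complex with vertex set $\Vv$. Two distinct vertices are \emph{adjacent} if they span an edge. We will always assume that $K$ is \emph{flag}: every set of pairwise adjacent vertices is a face. We will use the following notation.
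\begin{itemize}
\item The face ring $R$ is the quotient of $\Q[x_v,\ v\in\Vv]$ by the products $x_ux_v$ with $u,v$ distinct and not adjacent. It is graded by $\N^\Vv$. The weight of a multidegree $\alpha$ is $|\alpha|=\sum\alpha_v$, and its support is the set of $v$ with $\alpha_v\neq0$.
\item For $W\subset\Vv$, the full subcomplex on $W$ is $K_W$ and its face ring is $R_W$. This ring is both a subring and a quotient of $R$. We have $R_\emptyset=\Q$.
\item For $S\subset\Vv$, the set of vertices adjacent to every vertex of $S$ is $S^\perp$. It is disjoint from $S$.
\item The Castelnuovo--Mumford regularity of $R_W$ is $\reg W$. By Hochster's formula \cite[5.5.1]{BH}, it is the largest $j$ such that $\widetilde\Ho_{j-1}(K_{W'})\neq0$ for some $W'\subset W$. In particular $\reg W'\leq\reg W$ when $W'\subset W$, and $\reg W\leq\dim K_W+1$.
\end{itemize}

\section{Cotangent complex of a flag face ring}

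We will reach the cotangent complex through the following classical result (see \cite{Qui} and \cite[\S4.5]{Lod}).

\begin{thm}[Quillen]\label{quillen}
For a commutative $\Q$-algebra $C$, the module $T_q(C)$ is a direct summand of the Hochschild homology $\HH_{q+1}(C)$, naturally in $C$.
\end{thm}

By naturality, the splitting respects any multigrading of $C$.
The goal of this part is to bound the weights occurring in $T_i$, first for $R$ and then for its Artinian reductions.
The modules $T^1$ and $T^2$ of arbitrary face rings were described by Klaus Altmann and Jan Christophersen in \cite{AC}. We need less precise information, but in every degree.

\subsection{Configurations on a circle}

\begin{df}
A set $S\subset\Vv$ is \emph{irreducible} if it has at least two elements and if the graph on $S$ whose edges are the pairs of non-adjacent vertices is connected.
\end{df}

\begin{rmq}\label{triples}
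An irreducible pair is a pair of non-adjacent vertices. An irreducible triple has the form $\{a,b,c\}$, where $a$ is adjacent neither to $b$ nor to $c$.
Every irreducible set with at least three elements contains an irreducible triple.
\end{rmq}

\begin{prop}\label{circle}
Let $\beta\in\N^\Vv$ have irreducible support. If $T_q(R)_\beta\neq0$, then $|\beta|$ is $q+1$ or $q+2$.
\end{prop}

The proof realises the Hochschild complex of a monomial algebra as the chain complex of a space. This method was used by Hesselholt and Madsen \cite{HM} for truncated polynomial algebras, and by Speirs \cite{Spe} for coordinate axes.

\begin{proof}
Put $N=|\beta|$. By Theorem~\ref{quillen}, it is enough to show that $\HH_p(R)_\beta$ vanishes unless $p$ is $N$ or $N-1$.

Choose a set $I$ with $N$ elements and a colouring $c\colon I\to\Vv$ taking each value $v$ exactly $\beta_v$ times. Let $G$ be the group of permutations of $I$ preserving $c$.
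Let $\Gamma$ be the graph on $I$ in which $a$ and $b$ are joined when $c(a)$ and $c(b)$ are distinct and not adjacent in $K$.
The support of $\beta$ being irreducible, the graph $\Gamma$ is connected.

Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ be the simplicial circle. Its set of $p$-simplices is $\{0,\dots,p\}$.
A $p$-simplex of $(S^1_\bullet)^I$ is therefore a map $f\colon I\to\{0,\dots,p\}$. We send it to the Hochschild chain
\[
m_0\otimes\dots\otimes m_p,\qquad m_j=\prod_{f(a)=j}x_{c(a)}.
\]
This is compatible with faces and degeneracies. It identifies the $G$-coinvariants of the chains of $(S^1_\bullet)^I$ with the part of multidegree $\beta$ of the Hochschild complex of the polynomial ring.
Since $K$ is flag, the above tensor vanishes in $R^{\otimes(p+1)}$ exactly when $f(a)=f(b)$ for some edge $\{a,b\}$ of $\Gamma$.

Let $Z=(\mathbb R/\mathbb Z)^I$, and let $D\subset Z$ be the union of the diagonals $z_a=z_b$ over the edges of $\Gamma$.
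Taking coinvariants is exact over $\Q$. We obtain, using duality in the $N$-dimensional torus $Z$ for the second isomorphism,
\[
\HH_p(R)_\beta\simeq\Ho_p(Z,D)_G,\qquad \Ho_p(Z,D)\simeq\Ho^{N-p}(Z\smallsetminus D).
\]

Choose a spanning tree of $\Gamma$ and a root $a_0$. The coordinate $z_{a_0}$ and the $N-1$ differences $z_a-z_b$ along the edges of the tree form a system of coordinates on the torus $Z$.
Outside $D$ these differences are non-zero, so we may regard them as real numbers in $(0,1)$.
Each remaining edge of $\Gamma$ imposes that some linear form in those real numbers is not an integer.
Hence $Z\smallsetminus D$ is the product of a circle with the complement of finitely many affine hyperplanes in $(0,1)^{N-1}$.
The components of this complement are convex. It follows that $\Ho^{N-p}(Z\smallsetminus D)=0$ unless $N-p$ is $0$ or $1$.
\end{proof}

\subsection{A filtration of the cotangent homology}

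\begin{df}
Let $\alpha\in\N^\Vv$ have support $W$. Let $S\subset W$ be the set of vertices which fail to be adjacent to some other vertex of $W$.
The \emph{core} of $\alpha$ is the restriction of $\alpha$ to $S$, extended by zero.
We denote by $M_q\subset T_q(R)$ the sum of the components whose multidegree has non-zero core.
\end{df}

The core vanishes exactly when $W$ is a face. It can only increase when $\alpha$ increases, so $M_q$ is an $R$-submodule.

\begin{prop}\label{filtration}
\leavevmode
\begin{enumerate}
\item We have $M_q=T_q(R)$ for $q\geq1$, and $T_0(R)/M_0\simeq\bigoplus_{v\in\Vv}x_vR$.
\item The module $M_q$ has a finite filtration by graded submodules whose quotients are finite direct sums of modules
\[
R_{S^\perp}(-d),\qquad S\text{ irreducible},\quad d\leq q+2.
\]
If $q\geq1$, only sets $S$ with at least three elements occur.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha$ have support $W$ and core $\beta$. The inclusion $R_W\to R$ induces an isomorphism on Hochschild complexes in multidegree $\alpha$. Hence $T_q(R)_\alpha=T_q(R_W)_\alpha$ by Theorem~\ref{quillen}.

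Split $W$ into the connected components of its non-adjacency graph. This gives irreducible sets $S_1,\dots,S_r$, together with isolated vertices which form a face $\sigma$. We have
\[
R_W=R_{S_1}\otimes\dots\otimes R_{S_r}\otimes R_\sigma,
\]
and $R_\sigma$ is a polynomial ring.
The cotangent complex of this tensor product is the direct sum of the $r+1$ complexes obtained by replacing one factor by its cotangent complex.
As $S_j$ is not a face, the ring $R_{S_j}$ vanishes in every multidegree of support $S_j$.
A summand can thus be non-zero in multidegree $\alpha$ only if all the factors $R_{S_j}$ have been replaced. We find
\begin{equation}\label{kunneth}
T_q(R)_\alpha=
\begin{cases}
T_q(R_\sigma)_\alpha&\text{if }r=0,\\
T_q(R_{S_1})_\beta\otimes\Q\,x^{\alpha-\beta}&\text{if }r=1,\\
0&\text{if }r\geq2.
\end{cases}
\end{equation}
In the second line, the isomorphism is given by multiplication by $x^{\alpha-\beta}$.

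Let us prove (i). The first claim follows from the first line of \eqref{kunneth}.
The derivations $x_v\partial/\partial x_v$ of $R$ define a surjection
\[
T_0(R)=\Omega_R\longrightarrow\bigoplus_{v\in\Vv}x_vR.
\]
If the support of $\alpha$ is a face $\sigma$, both sides have dimension $|\sigma|$ in multidegree $\alpha$. Otherwise the target vanishes in that multidegree. The kernel is therefore $M_0$.

We turn to (ii). Let $F^d\subset M_q$ be the submodule spanned by the components whose core has weight at least $d$.
Fix $\beta$ of weight $d$ with irreducible support $S$. The multidegrees with core $\beta$ are the $\beta+\gamma$, where the support $\sigma$ of $\gamma$ is a face of $K_{S^\perp}$.
Multiplication by $x_v$ preserves the core if $v\in S^\perp$ and $\sigma\cup\{v\}$ is a face. In all other cases it strictly increases the weight of the core.
By \eqref{kunneth} we get an isomorphism of $R$-modules
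\[
F^d/F^{d+1}\simeq\bigoplus_\beta T_q(R_S)_\beta\otimes R_{S^\perp}.
\]
Here $\beta$ runs over the multidegrees of weight $d$ with irreducible support $S$, and $R$ acts on each summand through its quotient $R_{S^\perp}$.
Proposition~\ref{circle} and \eqref{kunneth} show that $F^{q+3}=0$.
Finally, if $S$ is a pair then $R_S=\Q[x,y]/(xy)$ is a reduced hypersurface, so $T_q(R_S)=0$ for $q\geq1$.
\end{proof}

\subsection{Artinian reductions}\label{reductions}

From now on $K$ is a flag triangulation of the sphere $S^{n-1}$, with $n\geq3$.
By Reisner's theorem \cite[5.3.9]{BH}, the face rings of $K$ and of all its links are Cohen--Macaulay.
We fix a regular sequence $\ell_1,\dots,\ell_n$ of linear forms in $R$ and we set
\[
B=\Q[\ell_1,\dots,\ell_n],\qquad A=R/(\ell_1,\dots,\ell_n).
\]
The ring $R$ is finite and free over $B$, and $A$ lies in weights $0,\dots,n$.

Let $P=(\Sym V,\partial)\to A$ be the minimal model of $A$ (see \cite[\S7.2]{Avr}). It is a resolution by a free graded commutative algebra with decomposable differential.
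We write $V_{i,w}$ for the space of generators of homological degree $i$ and weight $w$. Each $V_i$ is finite dimensional and $V_0=A_1$.
The complex $\Lcot_A$ is represented by
\[
A\otimes_P\Omega_P=A\otimes V.
\]
In particular each $T_i(A)$ is finite dimensional.

\begin{df}
The \emph{level} of an element of homological degree $i$ and weight $w$ is $w-i-1$.
\end{df}

\begin{lem}\label{lower}
All generators of $P$ have level at least $0$. For $i\geq1$, the space $T_i(A)$ lies in levels at least $1$.
\end{lem}

\begin{proof}
For $i\geq1$ the map $\partial$ is injective on $V_i$, because a cycle of positive degree is a boundary and hence is decomposable.
We argue by induction on $i$. A product of $s$ generators of level at least $0$ has level at least $s-1$. Since $\partial$ raises the level by one and $\partial v$ is a non-zero decomposable element, a generator $v\in V_i$ has level at least $0$.

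The same count shows that if $v$ has level $0$, then $\partial v$ is a quadratic expression in generators of level $0$.
These generators thus span the Chevalley--Eilenberg algebra of a graded Lie superalgebra $\mathfrak l=\bigoplus_{w\geq1}\mathfrak l_w$, where $\mathfrak l_{i+1}$ is dual to $V_{i,i+1}$.
The injectivity of $\partial$ means that $\mathfrak l_w\subset[\mathfrak l,\mathfrak l]$ for $w\geq2$.
So $\mathfrak l$ is generated by $\mathfrak l_1$, and $\mathfrak l_{i+1}=[\mathfrak l_1,\mathfrak l_i]$ for $i\geq1$.

The complex $A\otimes V$ lies in levels at least $0$, and its part of degree $i$ and level $0$ is $V_{i,i+1}$.
On this part the differential is a map $V_{i,i+1}\to A_1\otimes V_{i-1,i}$ which is dual, up to a non-zero scalar, to the bracket $\mathfrak l_1\otimes\mathfrak l_i\to\mathfrak l_{i+1}$. It is therefore injective for $i\geq1$.
\end{proof}

\begin{df}
We will say that $K$ satisfies
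\begin{itemize}
\item the \emph{triple condition} if $\reg S^\perp\leq n-3$ for every irreducible triple $S$;
\item the \emph{pair condition} if for every irreducible pair $S$, either $\reg S^\perp\leq n-3$, or else $\reg S^\perp\leq n-2$ and $\depth R_{S^\perp}\geq n-1$.
\end{itemize}
\end{df}

\begin{prop}\label{upper}
Assume that $K$ satisfies the triple condition.
\begin{enumerate}
\item For $i>n$, the space $T_i(A)$ lies in levels at most $n-2$.
\item If $K$ also satisfies the pair condition, the same holds for every $i\geq2$, and $T_1(A)$ lies in levels at most $n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since the $\ell_j$ form a regular sequence, the transitivity triangle of $\Q\to R\to A$ reads
\[
\Lcot_R\otimes^{\mathbb L}_B\Q\longrightarrow\Lcot_A\longrightarrow A(-1)^{\oplus n}[1].
\]
The last term lies in homological degree $1$ and in weights at most $n+1$, hence in levels at most $n-1$.
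It is therefore enough to prove both statements for $\Ho_i(\Lcot_R\otimes_B^{\mathbb L}\Q)$, with $i\geq1$.
We use the spectral sequence
\[
\Tor^B_p(T_q(R),\Q)\Longrightarrow\Ho_{p+q}(\Lcot_R\otimes_B^{\mathbb L}\Q),
\]
which respects weights.

Up to a shift of weights, the ideal $x_vR$ is the polynomial ring in $x_v$ over the face ring of the link of $v$. It is a Cohen--Macaulay module of dimension $n$ which is finite over $B$, so it is free over $B$.
Proposition~\ref{filtration}\,(i) then gives
\[
\Tor^B_p(T_q(R),\Q)\simeq\Tor^B_p(M_q,\Q)\qquad\text{whenever }p+q\geq1.
\]
By Proposition~\ref{filtration}\,(ii), every weight occurring in degree $i\geq1$ occurs in a space
\begin{equation}\label{tor}
\Tor_p^B(R_{S^\perp},\Q)(-d),\qquad p+q=i,\quad d\leq q+2,
\end{equation}
where $S$ is irreducible, and where $q=0$ if $S$ is a pair.

Regularity can be computed from local cohomology (see \cite[Chapter 4]{Eis}). The regularity of $R_{S^\perp}$ as a finite $B$-module is thus $\reg S^\perp$.
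The weights in \eqref{tor} are then at most $p+\reg S^\perp+q+2$. In other words, the corresponding levels are at most
\[
1+\reg S^\perp.
\]
If $S$ has at least three elements, it contains an irreducible triple $S'$. We have $S^\perp\subset(S')^\perp$, so the levels are at most $n-2$.

If $S$ is a pair, then $p=i$. The space \eqref{tor} vanishes for $i>n$, and this proves (i).
Assume finally the pair condition. If $\reg S^\perp\leq n-3$, the levels are at most $n-2$.
Otherwise they are at most $n-1$, and $R_{S^\perp}$ has projective dimension at most $1$ over $B$ by the Auslander--Buchsbaum formula. In that case \eqref{tor} vanishes for $i\geq2$. This proves (ii).
\end{proof}

\section{Samelson Lie algebra}
\setcounter{thm}{0}

Throughout this part, $X$ is a smooth projective complex toric variety of dimension $n\geq3$. We assume that the triangulation $K$ of $S^{n-1}$ defined by its fan is flag. Our aim is the following statement.

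\begin{thm}\label{nilpotence}
Assume that $K$ satisfies the triple condition.
\begin{enumerate}
\item The Lie algebra $\g_X$ has an ideal of finite codimension which is nilpotent of class at most $n-2$. In particular $\g_X$ is solvable and contains no free Lie algebra on two generators.
\item If $K$ also satisfies the pair condition, then $\g_X$ is nilpotent.
\end{enumerate}
\end{thm}

\subsection{Derivations of the bigraded model}

The space $X$ is simply connected, and its rational cohomology is an Artinian reduction $A$ of the face ring of $K$ as in \ref{reductions}, with $A_w=\Ho^{2w}(X)$ (see \cite[\S\S3.2 and 5.2]{Ful}).
Moreover $X$ is formal \cite{DGMS}. Its Sullivan minimal model is therefore the algebra $P$, where an element of homological degree $i$ and weight $w$ is given cohomological degree $2w-i$ (see \cite{HS}).

The following theorem is due to Sullivan \cite[\S11]{Sul}. See also \cite{Tan}, \cite{FLS} and \cite{BS}.

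\begin{thm}[Sullivan]\label{sullivan}
Grade the derivations of the minimal model of a simply connected finite complex by the amount by which they lower the cohomological degree.
The derivations of degree at least $2$, together with the cycles of degree $1$, form a dg-Lie model of its classifying space $\Baut_1$.
In particular, their homology is its rational Samelson Lie algebra.
\end{thm}

\begin{df}
A derivation of $P$ has \emph{bidegree} $(i,u)$ if it lowers the homological degree by $i$ and raises the weight by $u$. Its \emph{excess} is $e=i+u$.
We denote by $\mathfrak d\subset\Der(P)$ the dg-Lie algebra spanned by the derivations having a bidegree.
\end{df}

The excess is additive under the bracket. The differential $[\partial,-]$ has bidegree $(1,0)$, so it raises the excess by one.
In the grading of Theorem~\ref{sullivan}, a derivation of bidegree $(i,u)$ has degree
\begin{equation}\label{degree}
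k=-2u-i=i-2e.
\end{equation}

\begin{lem}\label{dictionary}
The inclusion $\mathfrak d\subset\Der(P)$ is a quasi-isomorphism, and
\[
\g_X\simeq\bigoplus_{i\geq1,\ -2u-i\geq1}T^i(A)_u
\]
is a bigraded Lie algebra. The summand $T^i(A)_u$ is dual to $T_i(A)_{n-u}$. If the first has excess $e$, the second has level $n-1-e$.
\end{lem}

\begin{proof}
The $P$-module $\Omega_P$ is semi-free. Composition with $P\to A$ therefore gives a quasi-isomorphism
\[
\Der(P)\longrightarrow\Der(P,A)=\Hom_A(A\otimes V,A),
\]
both for the single grading of Theorem~\ref{sullivan} and in each bidegree.
The target is finite dimensional in each degree $k$, because $A$ is finite dimensional and $V$ is finite dimensional in each cohomological degree. It is thus the direct sum of its bihomogeneous parts.
This proves the first claim and the decomposition, with $i\geq0$ in place of $i\geq1$.

A summand with $i=0$ would consist of derivations $\theta$ of $A$ of negative weight. Let $x\in A_1$, so that $\theta(x)$ is a scalar. Let $s\geq1$ be minimal with $x^s=0$. Then $s\,\theta(x)x^{s-1}=0$, whence $\theta(x)=0$. As $A_1$ generates $A$, we get $\theta=0$.

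By Poincar\'e duality, an $A$-linear map $A\otimes V\to A$ of weight $u$ is the same as a linear form on $(A\otimes V)_{n-u}$, namely its component with values in $A_n\simeq\Q$.
This gives the duality. The level of $T_i(A)_{n-u}$ is $n-u-i-1=n-1-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotence}]
Let $\g^{(e)}$ be the part of $\g_X$ of excess $e$. We have $[\g^{(e)},\g^{(e')}]\subset\g^{(e+e')}$.
Lemmas~\ref{lower} and~\ref{dictionary} show that
\begin{equation}\label{top}
\g^{(e)}=0\qquad\text{for }e>n-2.
\end{equation}
By Proposition~\ref{upper}\,(i), the sum of the $\g^{(e)}$ with $e\leq0$ is contained in $\bigoplus_{i\leq n}T^i(A)$, which is finite dimensional.
For $k_0$ large enough, the ideal $\g_{\geq k_0}$ of elements of degree at least $k_0$ thus lies in excess at least $1$.
By \eqref{top}, any bracket of $n-1$ of its elements vanishes.
The quotient $\g_X/\g_{\geq k_0}$ is finite dimensional and positively graded, hence nilpotent. This proves (i).

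Assume now the pair condition. By Proposition~\ref{upper}\,(ii), we have $\g^{(e)}=0$ for $e<0$, and $\g^{(0)}\subset T^1(A)$.
Formula \eqref{degree} shows that $\g^{(0)}$ is concentrated in degree $1$. A bracket of two of its elements has excess $0$ and degree $2$, so it vanishes.
The operators $\ad y$, for $y\in\g^{(0)}$, are odd, and they therefore anticommute and square to zero.
Setting $m=\dim\g^{(0)}$, we see that any product of $m+1$ of them is zero.

Consider a non-zero iterated bracket
\[
\ad(y_1)\cdots\ad(y_{N-1})(y_N)
\]
of bihomogeneous elements. By \eqref{top}, at most $n-2$ of the $y_j$ have positive excess.
They cut the sequence $y_1,\dots,y_{N-1}$ into at most $n-1$ runs of elements of $\g^{(0)}$, and each run has length at most $m$.
Hence $N-1\leq(n-2)+(n-1)m$. The Lie algebra $\g_X$ is thus nilpotent of class at most $(n-1)(m+1)$.
\end{proof}

\begin{rmq}
The two conditions on $K$ are sufficient. We do not claim that they are necessary, nor that the bound on the class is sharp.
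The argument does need $n\geq3$: for a surface, level $1$ corresponds to excess $0$ and the grading gives no information.
\end{rmq}

\subsection{Barycentric subdivisions}

\begin{prop}\label{barycentric}
Let $\Sigma$ be a triangulation of $S^{n-1}$, with $n\geq3$. Its barycentric subdivision $K$ is flag and satisfies both the pair condition and the triple condition.
\end{prop}

\begin{proof}
The vertices of $K$ are the non-empty faces of $\Sigma$, and its faces are the chains for inclusion. Hence $K$ is flag, and two vertices are adjacent exactly when they are comparable.

For a non-empty face $F$ of $\Sigma$, let $F^-$ be the set of non-empty faces contained in $F$, and let $F^+$ be the set of faces containing $F$.
We put $\emptyset^-=\emptyset$, and $F^+=\emptyset$ when $F$ is a set of vertices of $\Sigma$ which is not a face.

Let $F$ be a non-empty face. The complex $K_{F^-}$ is a cone with apex $F$. Its base is the link in $K$ of a saturated chain going from $F$ up to a facet, and it has dimension $|F|-2$.
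Likewise $K_{F^+}$ is a cone with apex $F$. Its base is the link of a saturated chain going from a vertex up to $F$, and it has dimension $n-|F|-1$.
Taking a cone adds a polynomial variable to the face ring and leaves the regularity unchanged. Since links of $K$ are Cohen--Macaulay, we get
\begin{equation}\label{cones}
\begin{aligned}
\reg F^-&\leq|F|-1,&\qquad\depth R_{F^-}&=|F|,\\
\reg F^+&\leq n-|F|,&\depth R_{F^+}&=n-|F|+1.
\end{aligned}
\end{equation}

Let $a$ and $b$ be incomparable faces. A face comparable with both is contained in both or contains both. Thus
\[
\{a,b\}^\perp=(a\cap b)^-\sqcup(a\cup b)^+.
\]
The corresponding complex is a join, so its regularity is the sum of the two regularities.
Put $s=|a\cap b|$. We have $s\leq n-1$ and $|a\cup b|\geq s+2$. There are three cases.
\begin{itemize}
\item If $a\cup b$ is a face and $s\geq1$, the regularity is at most $(s-1)+(n-s-2)=n-3$.
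\item If $a\cup b$ is a face and $s=0$, the regularity is at most $n-|a\cup b|$. This is at most $n-3$ unless $a$ and $b$ are the two ends of an edge.
\item If $a\cup b$ is not a face, the regularity is at most $\max(s-1,0)$. This is at most $n-3$ unless $s=n-1$, in which case $a$ and $b$ are facets.
\end{itemize}
In the two exceptional situations, \eqref{cones} gives regularity at most $n-2$ and depth $n-1$. The pair condition follows.

Let now $S=\{a,b,c\}$, with $a$ comparable neither to $b$ nor to $c$.
If one of the pairs $\{a,b\}$ and $\{a,c\}$ is not exceptional, then $\reg S^\perp\leq n-3$ by monotonicity.
Assume that both are exceptional. As $a$ cannot be both a vertex and a facet, the three faces are all vertices or all facets.
In the first case $S^\perp=(a\cup b\cup c)^+$, with $|a\cup b\cup c|=3$.
In the second case $S^\perp=(a\cap b\cap c)^-$, and $|a\cap b\cap c|\leq n-2$ because a face with $n-1$ vertices lies in only two facets.
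In both cases \eqref{cones} gives $\reg S^\perp\leq n-3$.
\end{proof}

\subsection{Ranks and the classifying space}

We now measure the size of $\g_X$. Let $h(t)=\sum_w(\dim A_w)t^w$.
We use an Euler characteristic, in the spirit of the computation of Lambrechts for free loop spaces \cite{Lam}.

\begin{lem}\label{euler}
The series $E(t)=\sum_{i,w}(-1)^i\dim T_i(A)_w\,t^w$ is given by
\[
E(t)=h(t)\sum_{m\geq1}\frac{\mu(m)}m\log h(t^m).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lower}, the complexes $P$ and $A\otimes V$ are finite dimensional in each weight.
Let $\varepsilon_w=\sum_i(-1)^i\dim V_{i,w}$ and $\varepsilon(t)=\sum_w\varepsilon_wt^w$.
The Euler characteristic of $A\otimes V$ gives $E(t)=h(t)\varepsilon(t)$.
That of $P$ gives $h(t)=\prod_w(1-t^w)^{-\varepsilon_w}$, that is
\[
\log h(t)=\sum_{m\geq1}\frac{\varepsilon(t^m)}m.
\]
We conclude by M\"obius inversion.
\end{proof}

By Lemma~\ref{dictionary} and \eqref{degree}, the part of $T_i(A)$ of weight $w$ and level $\lambda$ is dual to classes of derivations of degree
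\begin{equation}\label{weightdegree}
k=w+\lambda+1-2n.
\end{equation}

\begin{prop}\label{growth}
Assume that $K$ satisfies the triple condition and that $b_2(X)>n$. Then $X$ is rationally hyperbolic, we have
\[
\limsup_k\,(\dim\pi_k(\aut_1X)\otimes\Q)^{1/k}\geq\frac{b_2(X)}n>1,
\]
and $\Baut_1X$ has infinite rational Lusternik--Schnirelmann category.
\end{prop}

\begin{proof}
For an elliptic space, the degrees of the even generators of the minimal model add up to at most the formal dimension \cite[\S32]{FHT}. This would give $2b_2(X)\leq2n$. Hence $X$ is hyperbolic.

Write $h(t)=\prod_{j=1}^n(1+\gamma_jt)$. Since $\sum\gamma_j=b_2(X)$, the smallest modulus $r$ of a root of $h$ satisfies $r\leq n/b_2(X)<1$.
In Lemma~\ref{euler}, the terms with $m\geq2$ add up to a function which is holomorphic for $|t|<\sqrt r$.
The term $h\log h$ is holomorphic for $|t|<r$, but it does not extend across a root $t_0$ of modulus $r$.
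Indeed, $\log h$ would otherwise be meromorphic near $t_0$, whereas its derivative $h'/h$ has a non-zero residue there.
The radius of convergence of $E$ is thus $r$, and
\[
\limsup_w\Big(\sum_i\dim T_i(A)_w\Big)^{1/w}\geq\frac1r.
\]
For $w$ large, only levels between $1$ and $n-2$ occur, by Lemma~\ref{lower} and Proposition~\ref{upper}. The difference $k-w$ in \eqref{weightdegree} is then bounded, and the inequality follows.

For a simply connected space of finite rational type and finite rational category, the sum of the solvable ideals of the homotopy Lie algebra is finite dimensional \cite{FHJLT}.
The homotopy Lie algebra of $\Baut_1X$ is $\g_X$. It is of finite type, infinite dimensional, and solvable by Theorem~\ref{nilpotence}. The category of $\Baut_1X$ is therefore infinite.
\end{proof}

\begin{prop}\label{threefold}
Assume that $n=3$ and that $K$ satisfies the pair and triple conditions.
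The $2$-connected cover of $\Baut_1X$ has the rational homotopy type of a product of Eilenberg--MacLane spaces.
For $k\geq2$, the rank of $\pi_k(\aut_1X)$ is $(-1)^k$ times the coefficient of $t^{k+4}$ in $E(t)$.
\end{prop}

\begin{proof}
By Theorem~\ref{sullivan} and Lemma~\ref{dictionary}, the cover is modelled by the dg-Lie subalgebra of $\mathfrak d$ formed by the elements of degree at least $3$ and the cycles of degree $2$.
This subalgebra is bigraded, and its homology is $\g_{\geq2}$.
We saw in the proof of Theorem~\ref{nilpotence} that $\g_X=\g^{(0)}\oplus\g^{(1)}$, with $\g^{(0)}$ in degree $1$. So $\g_{\geq2}$ lies in excess $1$.

Transfer the dg-Lie structure to the homology along a bihomogeneous contraction.
The resulting $L_\infty$-bracket with $s$ arguments has bidegree $(2-s,0)$. On $s$ classes of excess $1$, it takes values in excess $s+(2-s)=2$, so it vanishes.
The model is thus quasi-isomorphic to an abelian Lie algebra with zero differential. This proves the first claim.

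The spaces $T_0(A)$ and $T_1(A)$ lie in weights at most $4$: the first is a quotient of $A\otimes V_0$, and for the second we use Proposition~\ref{upper}.
For $i\geq2$, the space $T_i(A)$ lies in level $1$, that is in weight $i+2$.
For $k\geq2$, the coefficient of $t^{k+4}$ in $E$ is therefore $(-1)^k\dim T_{k+2}(A)$.
By \eqref{weightdegree}, the space $T_{k+2}(A)$ is dual to the part of $\g^{(1)}$ of degree $k$, which is all of $\pi_k(\aut_1X)\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The variety $X$ is obtained from $Y$ by blowing up the fixed points, then the strict transforms of the invariant curves, and so on. It is smooth and projective.
Its simplicial complex $K$ is the barycentric subdivision of that of $Y$, so Proposition~\ref{barycentric} applies.
The faces of a single facet already give $2^n-1$ vertices of $K$. Hence
\[
b_2(X)=|\Vv|-n\geq2^n-1-n>n.
\]
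The statements now follow from Theorem~\ref{nilpotence}, from Propositions~\ref{growth} and~\ref{threefold}, and from the theorem of Salvatore recalled in the introduction.
\end{proof}

\begin{ex}
For the permutohedral threefold we have $h(t)=1+11t+11t^2+t^3$. The numbers $\varepsilon_1,\dots,\varepsilon_7$ of the proof of Lemma~\ref{euler} are
\[
11,\quad-55,\quad320,\quad-2376,\quad19008,\quad-156960,\quad1330560.
\]
The groups $\pi_2(\aut_1X)$ and $\pi_3(\aut_1X)$ therefore have ranks $26312$ and $189288$.
Every rational Samelson product of two classes of degree at least $2$ is zero.
\end{ex}

\end{document}
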